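\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{booktabs,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ch}{\operatorname{ch}_{\Pi}^{*}}
\title{Product Labellings of Graphs from Lists of Size Four\\
via Sign Switching and a Hall-Type Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A labelling of the edges of a graph by nonzero real numbers is
product-proper if adjacent vertices have different products of incident
labels. Bensmail, Hocquard, Lajou, and Sopena conjectured that every graph
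without an isolated edge has such a labelling from arbitrary lists of size
$3$. We prove that lists of size $4$ suffice. This improves the general
bound $5$, which follows from the recent proof of the List 1-2-3
Conjecture; the conjectured bound $3$ remains open. The signs of the labels
are chosen first, and they distinguish the ends of some of the edges. Each
remaining edge gives a linear condition on the logarithms of the absolute
values. We show that these conditions can be satisfied by a theorem of Wu
and Yang, unless a random change of signs distinguishes more edges. A
suitable choice of signs can be found in polynomial time. The result extends
to every abelian group with at most two elements of finite order.
\end{abstract}
\noindent\textbf{Keywords.} 1-2-3 Conjecture; list labelling;
product-proper labelling; Combinatorial Nullstellensatz; Hall condition;
maximum cut.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
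Primary 05C15; Secondary 05C78, 05D40.

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph, and let $\R^*=\R\setminus\{0\}$.
A labelling $(x_e)\in(\R^*)^E$ is \emph{product-proper} if
\[
 \prod_{e\ni u}x_e\ne\prod_{e\ni v}x_e
 \qquad\text{for all }uv\in E.
\]
Such a labelling can exist only if $G$ is \emph{nice}, that is, if no
component of $G$ is a single edge. For a nice graph, let $\ch(G)$ be the
least $k$ such that a product-proper labelling can be chosen from any lists
$L(e)\subseteq\R^*$ of size $k$. For example, the three edges of a triangle
must receive distinct labels, so $\ch(K_3)=3$.

The corresponding problem for sums is the 1-2-3 Conjecture, posed in 2004
by Karo\'nski, \L uczak, and Thomason~\cite{KLT} and proved by
Keusch~\cite{Keusch24}. In 2009, Bartnicki, Grytczuk, and
Niwczyk~\cite{BGN} proposed its list version. Cao~\cite{Cao} showed that
lists of size $17$ suffice for sums, and Zhu~\cite{Zhu} reduced this to $5$.
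In 2026, Wu and Yang~\cite{WY} proved a permanent conjecture of
Saxton~\cite{Saxton}, together with a weighted form due to Yu, and deduced
the List 1-2-3 Conjecture. Their paper also records an independent proof of
the weighted form by Davis.

Products were considered in 2012 by Skowronek-Kazi\'ow~\cite{SK}. Her
conjecture that the labels $1,2,3$ suffice was proved by Bensmail,
Hocquard, Lajou, and Sopena~\cite{BHLS23}. In 2022, the same
authors~\cite{BHLS22} introduced $\ch(G)$ and conjectured that
$\ch(G)\leq3$ for every nice graph. They obtained the bound $4$ for some
sparse classes, including subcubic graphs. They also observed that a list
of $2k-1$ nonzero reals contains $k$ distinct absolute values, so a bound
$k$ for sums gives the bound $2k-1$ for products. With~\cite{WY}, this
yields $\ch(G)\leq5$, the best general bound known to us.

Absolute values alone cannot give the bound $4$. If every list is
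$\{\pm1,\pm2\}$, then only two absolute values are available, and these do
not suffice even for a triangle. Signs and absolute values must therefore
be used together. We prove the following statement, which allows an extra
factor at every vertex.

\begin{theorem}\label{thm:main}
Let $G=(V,E)$ be a nice graph. For each $v\in V$, let $b_v\in\R^*$, and for
each $e\in E$, let $L(e)\subseteq\R^*$ have four elements. Then there are
labels $x_e\in L(e)$ such that the numbers
\[
 P(v)=b_v\prod_{e\ni v}x_e
\]
satisfy $P(u)\ne P(v)$ for every edge $uv$. In particular, $\ch(G)\leq4$.
\end{theorem}

The paper establishes three results.
\begin{enumerate}
\item The maximum of $\ch(G)$ over all nice graphs is $3$ or $4$. We do not
decide between these values, so our bound exceeds the conjectured one by $1$.
\item After a reduction of the graph, signs that extend to a solution can
be selected in polynomial time.
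\item The bound $4$ holds for labels in any abelian group with at most two
elements of finite order.
\end{enumerate}

A list of four nonzero reals contains three numbers of one sign or two
numbers of each sign. In the second case we may choose the sign freely and
still keep two absolute values. An edge whose ends receive products of
opposite signs needs no further attention. For the other edges we use the
theorem of Wu and Yang, which requires two spare labels for each condition.
The main point, Proposition~\ref{prop:average}, is that an obstruction to
this requirement always leads to a better choice of signs. The use of an
extremal cut for edge labellings appears in the work of
Keusch~\cite{Keusch23,Keusch24}. Our random choice also forces the edges of
a matching into the cut, a classical device in lower bounds for maximum
cuts of the type proved by Edwards~\cite{Edwards}.

Section~\ref{sec:method} contains the reductions and the averaging argument.
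Section~\ref{sec:algorithm} turns them into an algorithm, completes the proof
of Theorem~\ref{thm:main}, and treats an example.
Section~\ref{sec:groups} deals with other groups of labels, and
Section~\ref{sec:conclusion} discusses lists of size $3$.

\section{A sign-switching method for product labellings}\label{sec:method}

We first reduce to graphs in which every edge has at least four neighbours.
We then fix signs and describe the sets of edges that could obstruct the
choice of absolute values. Finally, we show how such a set improves the signs.

\subsection{Linear forms and the Hall-type criterion}

Two distinct edges are \emph{adjacent} if they have a common end. For
$S\subseteq E$, let $N(S)$ be the set of edges adjacent to at least one
member of $S$. This set may contain members of $S$.

A labelling \emph{separates} the edge $e=uv$ if $P(u)\ne P(v)$. The label
$x_e$ cancels from this condition, and each label on $N(\{e\})$ occurs on
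exactly one side. Hence:
\begin{enumerate}[label=(O\arabic*)]
\item\label{o:depend} whether $e$ is separated depends only on the labels
of the edges adjacent to $e$;
\item\label{o:one} if $f$ is adjacent to $e$ and all other labels are fixed,
then at most one value of $x_f$ fails to separate $e$.
\end{enumerate}

We use one external result. It is a consequence of
\cite[Theorem~1.2 and Proposition~1.4]{WY} with all exponents equal to $1$,
and it rests on Alon's Combinatorial Nullstellensatz~\cite{Alon}.

\begin{theorem}[Wu and Yang]\label{thm:wy}
Let $\ell_1,\ldots,\ell_r$ be real linear forms in $y_1,\ldots,y_m$, and let
$a_1,\ldots,a_r\in\R$. Let $Y_j\subseteq\R$ have $c_j+1$ elements, where
$c_j\geq0$. Suppose that, for every $I\subseteq\{1,\ldots,r\}$,
\[
 \sum\{c_j: y_j\text{ occurs in some }\ell_i\text{ with }i\in I\}\geq2|I|.
\]
Then some $y\in Y_1\times\cdots\times Y_m$ satisfies $\ell_i(y)\ne a_i$ for
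all $i$.
\end{theorem}

\subsection{Reduction to edges with four neighbours}

\begin{lemma}\label{lem:four}
It suffices to prove Theorem~\ref{thm:main} for graphs in which every edge
is adjacent to at least four edges.
\end{lemma}
\begin{proof}
Assume this special case, and suppose that the theorem fails for a nice
graph $G$. Let $R\subseteq E$ be a minimal set whose members cannot all be
separated by one labelling from the lists.

Suppose that an edge $f$ is adjacent to one, two, or three members of $R$.
By minimality, we can separate all the other members. By \ref{o:depend} and
\ref{o:one}, we can then change $x_f$ so that all of $R$ is separated, a
contradiction. Thus every edge of $G$ is adjacent to no member of $R$ or to
at least four.

Let $R_0$ consist of the members of $R$ adjacent to no other member, and put
$R_1=R\setminus R_0$. Every edge of the graph $(V,R_1)$ is adjacent to at
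least four edges of that graph. Since $G$ is nice, each $e\in R_0$ has an
adjacent edge $f(e)$, necessarily outside $R$. An edge adjacent to two
members of $R_0$ would be adjacent to exactly two members of $R$, which is
impossible. Hence $f(e)$ is adjacent to no member of $R_0$ other than $e$.

Label the edges outside $R_1$ arbitrarily, and adjust each $x_{f(e)}$ to
separate $e$. Absorb these labels into the factors $b_v$, and apply the
special case to $(V,R_1)$. The members of $R_0$ remain separated by
\ref{o:depend}. Thus all of $R$ is separated, a contradiction.
\end{proof}

For the rest of this section, every edge of $G$ is adjacent to at least four
edges.

\subsection{Signs and switching sets}

Call an edge $e$ \emph{rigid} if $L(e)$ contains three numbers of the same
sign. In this case, keep three such numbers and put $c(e)=2$. Otherwise
$L(e)$ contains two numbers of each sign. We then call $e$ \emph{flexible}
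and put $c(e)=1$. For a set $F$ of edges, write $c(F)=\sum_{e\in F}c(e)$.

A \emph{signing} selects one sign for each flexible edge. It leaves each
edge $e$ with a reduced list of $c(e)+1$ numbers of the same sign. It
therefore determines the sign of every $P(v)$. An edge is \emph{tied} if
the products at its ends have the same sign. Untied edges are separated by
every labelling from the reduced lists. Put
\[
 \sigma(e)=\begin{cases}-1,&e\text{ is tied},\\ 1,&e\text{ is untied}.\end{cases}
\]

The \emph{cells} are the vertex sets of the components of the spanning
subgraph formed by the flexible edges. A set $X\subseteq V$ is a
\emph{switching set} if it meets every cell in an even number of vertices.
Write $\partial X$ for the set of edges with exactly one end in $X$, and put
$\sigma(\partial X)=\sum_{e\in\partial X}\sigma(e)$.

\begin{lemma}\label{lem:switch}
For every signing and every switching set $X$, there is a signing in which
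the number of tied edges has changed by exactly $\sigma(\partial X)$.
\end{lemma}
\begin{proof}
Pair the vertices of $X$ within each cell, and join each pair by a path of
flexible edges. Reverse the signs along each path in turn. The sign of $P(v)$
changes precisely when $v\in X$. Hence the edges of $\partial X$ pass from
tied to untied or conversely, and all other edges keep their status.
\end{proof}

\subsection{Reduction to a critical set}

Fix a signing. A set $S$ of tied edges is \emph{solvable} if some labelling
from the reduced lists separates all its members. Put $y_f=\log|x_f|$. A
tied edge $uv$ is separated exactly when
\begin{equation}\label{eq:linear}
 \sum_{f\ni u}y_f-\sum_{f\ni v}y_f\ne\log|b_v|-\log|b_u|.
\end{equation}
The variables occurring in this linear form are those indexed by
$N(\{uv\})$. Each $y_f$ has $c(f)+1$ possible values. Define the
\emph{deficiency} of $S$ by
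\[
 d(S)=2|S|-c(N(S)).
\]

\begin{lemma}\label{lem:reduce}
Let $S$ be a set of tied edges, and obtain $T\subseteq S$ in one of the
following ways.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Choose an edge $f$ adjacent to at least one and at most $c(f)$ members
of $S$, and delete these members.
\item Let $T$ maximize $d$ over all subsets of $S$.
\end{enumerate}
If $T$ is solvable, then so is $S$.
\end{lemma}
\begin{proof}
In case (a), first separate $T$. The deleted edges exclude at most $c(f)$ of
the $c(f)+1$ values of $x_f$, and changing $x_f$ does not affect $T$.

In case (b), fix labels on $N(T)$ that separate $T$. For each
$T'\subseteq S\setminus T$, the inequality $d(T\cup T')\leq d(T)$ gives
\[
 c\bigl(N(T')\setminus N(T)\bigr)\geq2|T'|.
\]
Theorem~\ref{thm:wy} therefore applies to the conditions~\eqref{eq:linear}
for $S\setminus T$, in the variables indexed by $E\setminus N(T)$.
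\end{proof}

Call a set $S$ of tied edges \emph{critical} if
\begin{enumerate}[label=(C\arabic*)]
\item\label{c:dense} every $f\in N(S)$ is adjacent to more than $c(f)$
members of $S$;
\item\label{c:def} $d(S)>0$.
\end{enumerate}
If $S$ is nonempty and neither operation in Lemma~\ref{lem:reduce} produces
a proper subset, then $S$ is critical. Indeed, \ref{c:dense} says that (a)
is unavailable. Moreover, $S$ is then the unique maximizer in (b), so
$d(S)>d(\varnothing)=0$.

\subsection{Averaging over switching sets}

\begin{proposition}\label{prop:average}
If a signing has a critical set, then some switching set $X$ satisfies
$\sigma(\partial X)<0$.
\end{proposition}
\begin{proof}
Let $S$ be critical. We construct a random switching set $X$ such that
\begin{equation}\label{eq:goal}
 2\,\E\,\sigma(\partial X)\leq-d(S).
\end{equation}
By \ref{c:def}, this is sufficient.

\medskip\noindent\emph{Classification of the edges of $S$.}
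A member of $S$ is \emph{lone} if it is adjacent to no other member. Let
$U_0$ be the set of ends of lone members, and let $U_1$ be the set of ends
of the other members. These sets are disjoint. Put $U=U_0\cup U_1$.
Condition~\ref{c:dense} has the following consequence.
\begin{equation}\label{eq:lone}
 \parbox{0.82\textwidth}{If $f\notin S$ has an end in $U_0$, then its other
 end lies in $U$. If $f$ is also rigid, that other end lies in $U_1$.}
\end{equation}
For otherwise $f$ would be adjacent to exactly one member of $S$ in the
first case, and to at most two in the second.

A cell is \emph{rich} if it contains at least three vertices of $U_1$, and
\emph{poor} otherwise. A lone member is \emph{idle} if both its ends lie in
poor cells. A flexible member that is not lone and lies in a poor cell is
\emph{exceptional}. The ends of an exceptional edge are the only vertices of
$U_1$ in its cell. In particular, no flexible edge adjacent to it belongs to
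$S$. An exceptional edge is \emph{resting} if it is adjacent to at least two
flexible edges, and \emph{active} otherwise. Since every edge has at least
four neighbours, an active edge is adjacent to at least three rigid edges.

\medskip\noindent\emph{The random switching set.}
Construct $X$ in three steps.
\begin{enumerate}[label=(\roman*)]
\item For each lone member that is not idle, put exactly one of its ends in
$X$. Choose it uniformly from the ends lying in rich cells, independently
for different members.
\item For each rich cell $K$, choose $X\cap K\cap U_1$ uniformly from the
subsets of $K\cap U_1$ that make $|X\cap K|$ even. Given step (i), these
choices are independent for different cells.
\item For each active edge, put both ends in $X$ with probability $1/4$,
and neither end otherwise. These choices are independent of one another and
of the previous steps.
\end{enumerate}
No other vertex is placed in $X$. The result is always a switching set.

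Let $q(e)$ be the probability that $e\in\partial X$. In a uniformly random
subset of prescribed parity of a set with at least three elements, any two
membership indicators are independent and uniform. Consequently,
\begin{equation}\label{eq:half}
 q(e)=\tfrac12\quad\text{if $e$ has an end that lies in $U_1$ and in a rich cell.}
\end{equation}

\medskip\noindent\emph{The balance of an edge.}
Define
\[
 r(e)=c(e)\,\mathbf1_{e\in N(S)}-2\cdot\mathbf1_{e\in S}-2\sigma(e)q(e).
\]
Then $\sum_e r(e)=-d(S)-2\,\E\,\sigma(\partial X)$. Thus
\eqref{eq:goal} is equivalent to
\begin{equation}\label{eq:balance}
 \sum_{e\in E}r(e)\geq0.
\end{equation}
An edge with no end in $U$ has $r(e)=0$. Members of $S$ have
$\sigma(e)=-1$, and a member lies in $N(S)$ exactly when it is not lone.
Their balances are as follows.
\begin{center}
\begin{tabular}{@{}lcc@{}}
\toprule
Member $e$ of $S$ & $q(e)$ & $r(e)$\\
\midrule
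lone, not idle & $1$ & $0$\\
idle & $0$ & $-2$\\
flexible, not lone, in a rich cell & $1/2$ & $0$\\
exceptional & $0$ & $-1$\\
rigid, not lone & & $2q(e)$\\
\bottomrule
\end{tabular}
\end{center}

Now let $f\notin S$ have an end in $U$. Then $f\in N(S)$, so
\begin{equation}\label{eq:outside}
 r(f)\geq c(f)-2q(f).
\end{equation}
If $f$ is rigid, this is nonnegative.

Suppose that $f$ is flexible and lies in a rich cell. If it has an end in
$U_1$, then $q(f)=1/2$ by~\eqref{eq:half}. Otherwise, by~\eqref{eq:lone},
its ends belong to two different lone members. Each end then enters $X$ with
probability $1$ or $1/2$, independently of the other. In both cases
$q(f)\leq1/2$, so $r(f)\geq0$.

If $f$ is flexible and lies in a poor cell, only step (iii) can affect its
ends. Hence
\begin{equation}\label{eq:poor}
 r(f)\geq
 \begin{cases}
  1/2,&f\text{ is adjacent to an active edge},\\
  1,&\text{otherwise}.
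 \end{cases}
\end{equation}
We have shown that only idle and exceptional edges have negative balance.

\medskip\noindent\emph{Redistribution.}
The idle and exceptional edges are pairwise vertex-disjoint. Transfer
balance to them by the following rules.
\begin{itemize}
\item An idle edge receives $1/2$ from every adjacent edge.
\item A resting edge receives $1/2$ from every adjacent flexible edge.
\item An active edge receives $1/3$ from every adjacent rigid edge.
\end{itemize}
Each idle edge receives at least $2$, and each exceptional edge at least
$1$. Their balances therefore become nonnegative. A paying edge $f$ makes at
most one payment at each end. We check that its total payment is at most
$r(f)$.

A flexible paying edge lies outside $S$ and in a poor cell. If it is
adjacent to an active edge, it pays nothing at that end and at most $1/2$ in
total. Otherwise it pays at most $1$. Both cases are covered
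by~\eqref{eq:poor}.

Next, let $f$ be rigid and adjacent to an idle edge. Then $f\notin S$, and
its end on the idle edge is never in $X$. By~\eqref{eq:lone}, its other end
lies in $U_1$, and so enters $X$ with probability at most $1/2$. Thus
$r(f)\geq1$ by~\eqref{eq:outside}, while $f$ pays at most $1/2+1/3$.

Finally, let $f=uv$ be rigid and pay only to active edges, with $u$ on an
active edge. Since $G$ is simple, $v$ is not on the same active edge. The
events $u\in X$ and $v\in X$ are therefore independent. If the latter has
probability $\theta$, then
\[
 q(f)=\frac14+\frac\theta2.
\]
If $f\in S$, then $f$ is not lone and $r(f)=1/2+\theta$. If $f\notin S$,
then $r(f)\geq3/2-\theta$. In either case $r(f)\geq1/2$, which covers one
payment of $1/3$. If $f$ makes two payments, then $\theta=1/4$ and
$r(f)\geq3/4>2/3$.

All balances are nonnegative after the transfers, and their sum is
unchanged. This proves~\eqref{eq:balance}.
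\end{proof}

\section{The algorithm, its complexity, and an example}\label{sec:algorithm}

\subsection{Selection of the signs}

The input is a graph in which every edge has at least four neighbours,
together with the lists and the factors $b_v$.

\medskip
\noindent\emph{Algorithm 1: A signing whose tied edges form a solvable set.}
\begin{enumerate}[label=(S\arabic*)]
\item Start with any signing.
\item\label{s:start} Let $S$ be the set of all tied edges.
\item\label{s:reduce} While an operation of Lemma~\ref{lem:reduce} produces
a proper subset $T$ of $S$, replace $S$ by $T$.
\item\label{s:switch} If $S$ is empty, return the signing. Otherwise find a
switching set $X$ with $\sigma(\partial X)<0$, change the signing as in
Lemma~\ref{lem:switch}, and go to \ref{s:start}.
\end{enumerate}

\begin{theorem}\label{thm:correct}
Algorithm 1 terminates after at most $|E|$ changes of the signing. For the
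signing it returns, the set of all tied edges is solvable.
\end{theorem}
\begin{proof}
If $S$ is nonempty at step \ref{s:switch}, it is critical.
Proposition~\ref{prop:average} then supplies $X$, and
Lemma~\ref{lem:switch} decreases the number of tied edges. This can happen
at most $|E|$ times.

In the last pass, step \ref{s:reduce} leads from the set of all tied edges
to the empty set, which is solvable. Applying Lemma~\ref{lem:reduce} to
these reductions in reverse order proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:four}, we may assume that every edge has at least four
neighbours. Take the signing returned by Algorithm 1. By
Theorem~\ref{thm:correct}, some labelling from its reduced lists separates
every tied edge. The same labelling separates every untied edge by sign.
\end{proof}

\subsection{Complexity}

Algorithm 1 uses only the graph and the signs of the given numbers. Each
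pass makes at most $|E|$ reductions. Operation (a) is found by inspection.
Maximizing $d$ is a minimum-cut problem: join a source to each $e\in S$ by
an arc of capacity $2$, join $e$ to a separate copy of each adjacent edge
$f$ by an arc of infinite capacity, and join that copy to a sink by an arc
of capacity $c(f)$. Repeating the computation with one member of $S$ omitted
at a time decides whether a proper subset is a maximizer.

The set $X$ is found by the method of conditional expectations. Expose the
choices in steps (i) and (iii), and then those in step (ii) one vertex at a
time. The conditional probability that a given edge lies in $\partial X$ is
explicit at every stage. Algorithm 1 therefore runs in polynomial time. The
absolute values are obtained from Theorem~\ref{thm:wy}, and we make no
complexity claim for that step.

\subsection{The complete graph of order $4$}

Let $G=K_4$, with vertices $1,2,3,4$. Take $b_v=1$ and
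$L(e)=\{\pm1,\pm2\}$ throughout. Absolute values alone do not suffice, since
the subgraph formed by the edges with $|x_e|=2$ has two vertices of equal
degree.

All edges are flexible. If all signs are positive, then all six edges are
tied. They form a critical set of deficiency $12-6=6$. The switching set
$X=\{1,2\}$ has $\sigma(\partial X)=-4$, and it is realized by making
$x_{12}$ negative. Only $12$ and $34$ remain tied. Each nonempty subset $T$
of these two edges has $c(N(T))=4$, so $d(T)\leq0$. Step \ref{s:reduce}
reaches the empty set, and the algorithm stops. Indeed, the choice
$x_{12}=-1$, $x_{13}=2$, with all other labels equal to $1$, gives
\[
 \bigl(P(1),P(2),P(3),P(4)\bigr)=(-2,-1,2,1).
\]

\section{Application to other groups of labels}\label{sec:groups}

Labellings by elements of an abelian group were already considered
in~\cite{KLT}. Theorem~\ref{thm:main} gives a list version for groups with
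very little torsion.

\begin{corollary}\label{cor:group}
Let $\Gamma$ be an abelian group with at most two elements of finite order,
and let $G$ be nice. For any $b_v\in\Gamma$ and any lists
$L(e)\subseteq\Gamma$ of size $4$, there are $x_e\in L(e)$ such that the
sums $b_v+\sum_{e\ni v}x_e$ differ at adjacent vertices.
\end{corollary}
\begin{proof}
The lists and the elements $b_v$ generate a subgroup isomorphic to $\Z^r$
or $\Z^r\times\Z/2\Z$. Sending the free generators to distinct primes, and
the element of order $2$ to $-1$, embeds this subgroup in $\R^*$. Now apply
Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}
Let $K$ be a field whose only roots of unity are $\pm1$. Every nice graph
has a product-proper labelling from any lists of four nonzero elements of
$K$, and hence from any lists of five elements of $K$.
\end{corollary}
\begin{proof}
Discard $0$ if necessary, and apply Corollary~\ref{cor:group} to $K^*$.
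\end{proof}

Some restriction on torsion is necessary. If $\Gamma$ has a subgroup of
order $4$ and every list is that subgroup, then the five vertices of $K_5$
cannot receive distinct sums when all $b_v$ are $0$.

\section{Concluding remarks}\label{sec:conclusion}

We have shown that $\ch(G)\leq4$ for every nice graph, with no assumption on
its degrees or its structure. The conjectured bound $3$ is not proved here.
The essential use of the fourth label is that a flexible edge keeps two
absolute values under either sign. Switching then leaves the function $c$
unchanged, and the number of tied edges is the only quantity that must be
decreased.

For a list such as $\{1,-1,2\}$, choosing the negative sign fixes the label.
A switch can therefore remove a variable needed by Theorem~\ref{thm:wy}, and
Proposition~\ref{prop:average} does not account for this loss. To reach the
bound $3$ by the present method, one would need a choice of signs that
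controls both the tied edges and the edges whose labels become fixed.

\end{document}
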